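\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lemma}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem*{EC}{Erd\H{o}s's Conjecture}
\theoremstyle{definition}
\newtheorem{Remark}[Prop]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\vep}{\varepsilon}

\title{$\sB$-free numbers in intervals of length $x^{21/52}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\sB\subset\N\setminus\{1\}$ be pairwise coprime, with $\sum_{b\in\sB}1/b<\infty$. In 1966, Erd\H{o}s conjectured that, for each $\theta>0$ and all large $x$, the interval $(x,x+x^\theta]$ contains an integer with no divisor in $\sB$. Since 2007, this has been known for $\theta>7/17=0.4117\ldots$ We do not prove the full conjecture. We prove it for $\theta\geq 21/52=0.4038\ldots$, with a lower bound of the right order for the number of such integers.

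The gain comes from a combinatorial argument. We count factorizations whose factors may exceed the length of the interval, and we remove the unwanted large primes by a second moment inequality, which needs no information on their correlation with the auxiliary prime factor.

As applications, we obtain the exponent $21/52$ in Serre's problem on gaps between non-zero Fourier coefficients of newforms and in the upper bound for Grimm's function.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Motivation}
\paragraph{Gaps between $\sB$-free numbers}
Given $\sB\subset\N\setminus\{1\}$, let $\cf_\sB$ be the set of \emph{$\sB$-free numbers}, i.e.\ of positive integers divisible by no member of $\sB$. Erd\H{o}s~\cite{Er} considered such sets under the assumption
\begin{equation}\label{erdos}
\sB\text{ is pairwise coprime and }\sum_{b\in\sB}1/b<\infty.
\end{equation}
Call $\theta$ \emph{admissible} if, for every $\sB$ satisfying~\eqref{erdos}, the interval $(x,x+x^\theta]$ meets $\cf_\sB$ as soon as $x\geq x_0(\sB,\theta)$. Erd\H{o}s showed that some $\theta<1$ is admissible and proposed the following:

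\begin{EC}
Every $\theta>0$ is admissible.
\end{EC}

Szemer\'edi~\cite{Sz} proved that every $\theta>1/2$ is admissible. The threshold was then lowered to $9/20$ by Bantle and Grupp~\cite{BG}, to $17/41=0.4146\ldots$ by Wu~\cite{Wu}, to $33/80=0.4125$ by Wu and by Zhai (see~\cite{Zh}), to $40/97=0.4123\ldots$ by Sargos and Wu~\cite{SW}, and to $7/17=0.4117\ldots$ by Kowalski, Robert and Wu~\cite{KRW}. To our knowledge, the last exponent has not been improved.

Much shorter intervals can be treated if an exceptional set of $x$ is allowed, see Matom\"aki~\cite{Ma}. The same is true for special sets $\sB$, such as the squares of primes~\cite{FT}.

\paragraph{Relations with smooth numbers and modular forms}
An integer is \emph{$y$-smooth} if it has no prime factor greater than $y$. Condition~\eqref{erdos} does not prevent $\sB$ from containing any given $y$ primes much larger than $y$. Therefore, one looks for $\sB$-free numbers in $(x,x+y]$ among the $y$-smooth ones. Moreover, one needs many of them: more than there are primes available to divide them. Sparse families of smooth numbers, such as those constructed by Friedlander and Lagarias~\cite{FL}, do not suffice.

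The interest in a general $\sB$ comes partly from a question of Serre~\cite{Se} on the length of runs of vanishing Fourier coefficients of a cusp form. Balog and Ono~\cite{BO} observed that every admissible exponent gives a bound in this problem.

\paragraph{Our approach}
Let $y=x^\theta$. The standard way to produce $y$-smooth numbers in $(x,x+y]$ is to count products $qmk$ with $m,k\leq y$. This forces $q\geq x/y^2$. On the other hand, the exponential sum estimate from~\cite{KRW} requires $q<y^{9/4}x^{-3/4}$. These conditions are compatible precisely when $\theta>7/17$.

We take $q$ prime and allow $m,k$ to be as large as $K>y$. We must then remove the products in which $m$ or $k$ has a prime factor $p>y$. Removing large primes from slightly oversized factors is a known device, used for shifted primes by Friedlander~\cite{Fr} and by Baker and Harman~\cite{BH}. The difficulty here is that $q$ exhausts the available level of distribution, so we have no useful bound for the integers divisible by both $p$ and $q$.

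We avoid this by the inequality $N\leq 1+\binom N2$, applied to the number $N$ of available primes $q$ dividing a given integer. The first term leads to a sum that involves $p$ but not $q$. In the second term we discard $p$, and a product of two primes $q$ is still smaller than $y$. Both sums can be evaluated.

\subsection{Main results}\label{smain}
\subsubsection{Results on $\sB$-free and smooth numbers}
We can replace~\eqref{erdos} with a weaker assumption:
\begin{equation}\label{weak}
\sup_{p\text{ prime}}|\{b\in\sB : p\mid b\}|<\infty\quad\text{and}\quad\sum_{b\in\sB}1/b<\infty.
\end{equation}
The density $d(\cf_\sB)$ then exists and is positive, see Section~\ref{sdens}.

\begin{Thx}\label{A}
There is an absolute constant $c>0$ with the following property. Suppose that $\sB\subset\N\setminus\{1\}$ satisfies~\eqref{weak}. If $x\geq x_0(\sB)$ and $x^{21/52}\leq y\leq x$, then $(x,x+y]$ contains at least $c\,d(\cf_\sB)\,y$ integers that are both $\sB$-free and $x^{21/52}$-smooth. In particular, $21/52$ is admissible.
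\end{Thx}

\begin{Remark}
Theorem~\ref{A} does not settle Erd\H{o}s's Conjecture, which concerns every positive exponent.
\end{Remark}

Theorem~\ref{A} will be derived from a statement in which $\sB$ does not appear:

\begin{Thx}\label{B}
There exist $\theta<21/52$ and $\eta,c_1>0$ such that, for all large $x$, the interval $(x,x+x^\theta]$ contains at least $c_1x^\theta/\log x$ integers all of whose prime factors lie in $(x^\eta,x^\theta]$.
\end{Thx}

\subsubsection{Consequences}
For a cusp form $f$ with Fourier coefficients $a_f(n)$, let
$$
i_f(n):=\min\{j\geq0 : a_f(n+j)\neq0\}.
$$

\begin{Cor}\label{serre}
Let $f$ be a holomorphic newform of weight at least $2$ and arbitrary level, without complex multiplication. For $x\geq x_0(f)$ and $x^{21/52}\leq y\leq x$, we have
$$
|\{x<n\leq x+y : a_f(n)\neq0\}|\gg_f y.
$$
In particular, $i_f(n)\ll_f n^{21/52}$.
\end{Cor}

\begin{Remark}
In~\cite{KRW}, this was obtained with $7/17+\vep$ in place of $21/52$. Stronger bounds for $i_f(n)$ are known for special forms, e.g.\ in level one~\cite{DG}.
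\end{Remark}

\emph{Grimm's function} $g(n)$ is the largest $k$ for which there are distinct primes $p_1,\dots,p_k$ with $p_i\mid n+i$. Laishram and Murty~\cite{LM} proved that $g(n)\ll n^{0.46}$.

\begin{Cor}\label{grimm}
For all large $n$, we have $g(n)<n^{21/52}$.
\end{Cor}

\subsection{Guide to the proofs}
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Statement} & \textbf{Proved in} & \textbf{Ingredients}\\
\hline
Theorem~\ref{A} & Section~\ref{sA} & Theorem~\ref{B}\\
\hline
Theorem~\ref{B} & Section~\ref{sB} & Propositions~\ref{typeI} and~\ref{primes}, Lemma~\ref{key}\\
\hline
Corollary~\ref{serre} & Section~\ref{sserre} & Theorem~\ref{A}, Serre's bound\\
\hline
Corollary~\ref{grimm} & Section~\ref{sgrimm} & Theorem~\ref{A}\\
\hline
\end{tabular}
\end{center}

\section{Preliminaries}
\subsection{Notation}
Throughout, $x$ is large, $p$ and $q$ denote primes, and $e(t):=e^{2\pi it}$. We write $m\sim M$ for $M<m\leq2M$, where $M\geq1/2$. We write $m\asymp M$ for $M/C\leq m\leq CM$, with a fixed $C$. The symbols $\tau$, $\mu$ and $\Lambda$ stand for the divisor, M\"obius and von Mangoldt functions. The number $\vep>0$ is arbitrarily small and may change from line to line. Implied constants may depend on it.

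\subsection{Density of $\sB$-free numbers}\label{sdens}
If $\sB\subset\N\setminus\{1\}$ is finite, the Heilbronn--Rohrbach inequality (see~\cite[Chapter~0]{Ha}) states that
$$
d(\cf_\sB)\geq\prod_{b\in\sB}(1-1/b).
$$
For any $\sB$, the multiples of the elements $b>R$ have upper density at most $\sum_{b>R}1/b$. Hence, if $\sum_{b\in\sB}1/b<\infty$, then $d(\cf_\sB)$ exists and is positive. By partial summation,
\begin{equation}\label{logdens}
\sum_{r\leq R,\ r\in\cf_\sB}\frac1r=(d(\cf_\sB)+o(1))\log R.
\end{equation}

\subsection{Exponential sums: basic tools}
We will use three published results.

\begin{Lemma}[Robert and Sargos {\cite[Theorem~2]{RS}}]\label{RS}
Fix $a\in\R\setminus\{0,1\}$ and let $M,T\gg1$. The number of integers $m_1,\dots,m_4\asymp M$ with
$$
|m_1^a+m_2^a-m_3^a-m_4^a|\leq M^a/T
$$
is $\ll M^\vep(M^2+M^4/T)$. Moreover, if $|c_m|\leq1$, then
$$
\int_0^T\Big|\sum_{m\asymp M}c_me(s(m/M)^a)\Big|^4ds\ll M^\vep(TM^2+M^4).
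$$
\end{Lemma}

\begin{Remark}
In~\cite{RS}, the counting statement is given for $m_i\sim M$. By the usual argument with the Fej\'er kernel, the integral is at most a constant times $T$ times the number of quadruples, and the two are comparable when $c_m=1$. Minkowski's inequality then gives both statements for $m\asymp M$.
\end{Remark}

\begin{Lemma}[Double large sieve, \cite{BI}, see also {\cite[Proposition~1]{FI}}]\label{DLS}
Let $(u_i)$, $(v_j)$ be finite real sequences with $|u_i|\leq U$ and $|v_j|\leq V$. Then
$$
\Big|\sum_{i,j}e(u_iv_j)\Big|^2\ll(1+UV)\,|\{(i,i') : |u_i-u_{i'}|\leq1/V\}|\,|\{(j,j') : |v_j-v_{j'}|\leq1/U\}|.
$$
\end{Lemma}

\begin{Lemma}[Van der Corput's transformation, {\cite[Lemma~3.6]{GK}}]\label{vdC}
Let $\phi(u)=T(u/M)^a$, where $a\in\{-1,1/2\}$, $1\leq T\leq x$ and $M\geq1/2$. Define $u_\nu$ by $\phi'(u_\nu)=\nu$. Then, for each interval $\cI\subset[M,2M]$,
$$
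\sum_{m\in\cI}e(\phi(m))=e(\pm1/8)\sum_{\nu\in\phi'(\cI)\cap\Z}\frac{e(\phi(u_\nu)-\nu u_\nu)}{|\phi''(u_\nu)|^{1/2}}+O(MT^{-1/2}+\log x),
$$
where $\pm$ is the sign of $\phi''$.
\end{Lemma}

To separate variables, we will use the following standard fact.

\begin{Lemma}\label{sep}
There is a function $\Gamma\geq0$ with $\int_\R\Gamma\ll\log x$ and with the following property. For each interval $\cI\subset(0,\infty)$, there is $\gamma_\cI$ such that $|\gamma_\cI|\leq\Gamma$ and
$$
\mathbf 1_\cI(m/n)=\int_\R\gamma_\cI(s)(m/n)^{is}\,ds\quad\text{for all integers }1\leq m,n\leq x.
$$
\end{Lemma}
\begin{proof}
The distinct values of $\log(m/n)$ lie in $[-\log x,\log x]$ and differ by at least $1/(2x^2)$. At these points, $u\mapsto\mathbf 1_\cI(e^u)$ agrees either with zero or with a trapezoidal function of height $1$, with slopes $O(x^2)$ and support of length $O(\log x)$. The Fourier transform of such a function is $\ll\min(\log x,|s|^{-1},x^2s^{-2})$. It remains to apply Fourier inversion.
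\end{proof}

\subsection{Exponential sums: two consequences}
The first consequence is a known type of bilinear estimate, cf.~\cite{FI,SW}.

\begin{Lemma}\label{bil}
Let $A,B,T\geq1$ and $|a_m|,|b_n|\leq1$. Then
$$
S:=\sum_{m\asymp A}\sum_{n\asymp B}a_mb_ne\Big(T\frac{AB}{mn}\Big)\ll(AB)^{1+\vep}\Big(\frac{T}{A^2B^2}+\frac1{A^2}+\frac1{B^2}+\frac1T\Big)^{1/8}.
$$
\end{Lemma}
\begin{proof}
Two applications of the Cauchy--Schwarz inequality give
$$
|S|^4\ll(AB)^2\sum_{m,m'\asymp A}\ \sum_{n,n'\asymp B}e\Big(T\Big(\frac Am-\frac A{m'}\Big)\Big(\frac Bn-\frac B{n'}\Big)\Big).
$$
By Lemma~\ref{DLS} and Lemma~\ref{RS},
$$
|S|^8\ll(AB)^{4+\vep}\,T\,(A^2+A^4/T)(B^2+B^4/T),
$$
which is the assertion.
\end{proof}

\begin{Lemma}\label{fourth}
Let $1/2\leq N\leq x$ and $1\leq T_0\leq T\leq x/3$. Put
$$
E(s):=\sum_{n\sim N}e\big(s\sqrt{n/N}\big),\qquad E_j:=\max_{j\leq s\leq j+1}|E(s)|.
$$
Then
$$
\sum_{T_0\leq j\leq T}E_j^4\ll x^\vep(TN^2+T^2+N^4/T_0).
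$$
\end{Lemma}
\begin{proof}
Fix $J\in[T_0,T]$ and consider $J\leq j<2J$, so that $J\leq s\leq3J$. Let $Z:=J/N$. We apply Lemma~\ref{vdC} to $E(s)$. The new phase is $s^2/(4N\nu)$, the variable $\nu$ lies in $[Z/3,2Z]$, and the amplitude is monotone and $\ll NJ^{-1/2}$. By partial summation,
$$
E(s)\ll NJ^{-1/2}\Big(1+\max_{\cI\subset[Z/3,2Z]}\Big|\sum_{\nu\in\cI}e\Big(\frac{s^2}{4N\nu}\Big)\Big|\Big)+\log x,
$$
where $\cI$ runs over intervals. If $Z<1/2$, the sum is empty. Otherwise, completing the sum, we bound the maximum by
$$
\int_{-1/2}^{1/2}\min(2Z,|\xi|^{-1})\,|G_\xi(s)|\,d\xi,\quad\text{where}\quad G_\xi(s):=\sum_{Z/3\leq\nu\leq2Z}e\Big(\xi\nu+\frac{s^2}{4J}\cdot\frac Z\nu\Big).
$$
The kernel in this integral has total mass $O(\log x)$. Moreover,
$$
\max_{[j,j+1]}|G_\xi|^4\leq\int_j^{j+1}\big(|G_\xi|^4+4|G_\xi|^3|G_\xi'|\big)\,ds\ll\int_j^{j+1}\big(|G_\xi|^4+|G_\xi'|^4\big)\,ds.
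$$
The function $s\mapsto s^2/(4J)$ has derivative in $[1/2,3/2]$. Up to this factor, $G_\xi'$ is a sum of the same form as $G_\xi$, with bounded coefficients. Hence, a change of variable and Lemma~\ref{RS} give
$$
\sum_{J\leq j<2J}\ \max_{[j,j+1]}|G_\xi|^4\ll x^\vep(JZ^2+Z^4),
$$
uniformly in $\xi$. By Minkowski's inequality,
$$
\sum_{J\leq j<2J}E_j^4\ll x^\vep\big(N^4J^{-2}(J+JZ^2+Z^4)+J\big)\ll x^\vep(N^4/J+JN^2+J^2).
$$
It remains to sum over $J=2^iT_0\leq T$.
\end{proof}

\subsection{Sieve weights}\label{ssieve}
For a small fixed $\eta>0$, let
$$
z:=x^\eta,\qquad D:=x^{\sqrt\eta},\qquad V:=\prod_{p\leq z}(1-1/p).
$$
Let $\rho$ be the indicator function of the integers with no prime factor $p\leq z$. By the fundamental lemma of the sieve~\cite[Lemma~6.3]{IK}, there are real numbers $\lambda_d^\pm$, supported on $d\leq D$, with $|\lambda^\pm_d|\leq1$, such that the functions $\rho^\pm(n):=\sum_{d\mid n}\lambda_d^\pm$ satisfy $\rho^-\leq\rho\leq\rho^+$, and
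\begin{equation}\label{fund}
\sum_d\frac{\lambda_d^\pm}d=V\big(1+O(e^{-1/\sqrt\eta})\big)=V\big(1+O(\sqrt\eta)\big).
\end{equation}
Here and below, the constants in $O(\sqrt\eta)$ do not depend on $\eta$, and $x$ is large in terms of $\eta$.

\begin{Lemma}\label{rough}
For $1\leq X\leq x$, we have $\sum_{j\leq X}\rho(j)/j\leq V\big(\log X+O(\sqrt\eta\log x)\big)$.
\end{Lemma}
\begin{proof}
By Mertens' theorem, the terms with $j\leq D^2$ contribute at most
$$
\prod_{z<p\leq D^2}(1-1/p)^{-1}\ll V\log D.
$$
For the remaining terms, we use partial summation and the bound $\sum_{j\leq t}\rho^+(j)\leq tV(1+O(\sqrt\eta))+D$, which follows from~\eqref{fund}.
\end{proof}

\section{Multiples in short intervals (Theorem~\ref{B} -- first steps)}
In this section, $2/5\leq\theta\leq21/52$ and $y:=x^\theta$. Fix a smooth function $\psi\geq0$, supported in $(0,1)$, with $\int\psi=1$. Let $\Phi(t):=\psi((t-x)/y)$, and define $r_d$ by
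\begin{equation}\label{rd}
\sum_{k\geq1}\Phi(dk)=\frac yd+r_d.
\end{equation}
By Poisson summation,
$$
r_d=\frac1d\sum_{h\neq0}\int\Phi(t)e(ht/d)\,dt.
$$
The integral is $\ll_C y(|h|y/d)^{-C}$ for every $C$. Thus, if $d\leq X\leq x$, the terms with $|h|>x^\vep X/y$ are negligible. It follows that, for real coefficients $c_d\ll x$,
\begin{equation}\label{poisson}
\sum_{d\leq X}c_dr_d\ll y\max_{x\leq t\leq2x}\Big|\sum_{1\leq h\leq x^\vep X/y}\ \sum_{d\leq X}\frac{c_d}d\,e\Big(\frac{ht}d\Big)\Big|+1.
\end{equation}

\subsection{Moduli with a free factor}
The following estimate is essentially due to Kowalski, Robert and Wu~\cite{KRW}. We include a proof because we need the range of $m$ to depend on $\ell$.

\begin{Prop}\label{typeI}
Let $\beta<(9\theta-3)/4$. There exists $\sigma>0$ such that
$$
\sum_{\ell\leq x^\beta}\max_{\cI}\Big|\sum_{m\in\cI}r_{\ell m}\Big|\ll yx^{-\sigma},
$$
where $\cI$ runs over the subintervals of $[1,x^{1/2}]$.
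\end{Prop}

\begin{proof}
\textbf{Step 1.} We split $\ell$ and $m$ into dyadic ranges, apply~\eqref{poisson}, and split $h$ into dyadic ranges. We remove the weight $1/m$ by writing it as $\int_m^\infty u^{-2}\,du$. It then suffices to show that
$$
\Sigma:=\frac1{LM}\sum_{\ell\sim L}\Big|\sum_{h\in\mathcal H}\ \sum_{m\in\cI_\ell}e\Big(\frac{ht}{\ell m}\Big)\Big|
$$
is bounded by a fixed negative power of $x$. Here $x\leq t\leq2x$, the sets $\mathcal H\subset(H,2H]$ and $\cI_\ell\subset(M,2M]$ are intervals, and
$$
L\leq x^\beta\leq x^{1/6},\qquad M\leq x^{1/2},\qquad 1/2\leq H\ll x^\vep LM/y.
$$
Let $T:=Hx/(LM)$. Then
\begin{equation}\label{Trange}
L^2\leq x^{1/3}\ll T\ll x^{1+\vep}/y.
\end{equation}

\textbf{Step 2.} We apply Lemma~\ref{vdC} to the sum over $m$ and change the sign of $\nu$. This gives
$$
\sum_{m\in\cI_\ell}e\Big(\frac{ht}{\ell m}\Big)=\frac{e(1/8)}{\sqrt2}\sum_{\nu:\ \sqrt{ht/(\ell\nu)}\in\cI_\ell}\frac{(ht/\ell)^{1/4}}{\nu^{3/4}}\,e\Big(2\sqrt{\frac{th\nu}\ell}\Big)+O(MT^{-1/2}+\log x).
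$$
The contribution of the error term to $\Sigma$ is
$$
\ll HT^{-1/2}+\frac{H\log x}M\ll x^\vep\Big(\frac{LM}{\sqrt{xy}}+\frac Ly\Big)\ll x^{-1/30+\vep}.
$$

In the main term, we have $\nu\asymp T/M$. The amplitude is a monomial in $h,\ell,\nu$ of size $\asymp MT^{-1/2}$. The condition on $\nu$ says that $\nu/h$ lies in an interval depending only on $\ell$ and $t$, and we remove it by Lemma~\ref{sep}. Then we put $n=h\nu$ and use the divisor bound. The contribution of the main term to $\Sigma$ is therefore
\begin{equation}\label{toS}
\ll x^\vep L^{-1}T^{-1/2}|S|,\quad\text{where}\quad S:=\sum_{n\sim N}\sum_{\ell\sim L}a_\ell b_n\,e\big(2\sqrt{tn/\ell}\big),
\end{equation}
for some $|a_\ell|,|b_n|\leq1$ and some $N\asymp HT/M=T^2L/x$.

\textbf{Step 3.} By the Cauchy--Schwarz inequality, with $E$ as in Lemma~\ref{fourth},
$$
|S|^2\ll N^2L+N\sum_{\ell<\ell'}|E(s_{\ell,\ell'})|,\quad\text{where}\quad s_{\ell,\ell'}:=2\sqrt{tN}\,(\ell^{-1/2}-\ell'^{-1/2}).
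$$
Since $\sqrt{tN/L}\asymp T$, we have $T/L\ll s_{\ell,\ell'}\ll T$. Let $R_j$ be the number of pairs $\ell<\ell'$ with $s_{\ell,\ell'}\in[j,j+1)$. Then $\sum_jR_j\ll L^2$. By Lemma~\ref{RS} and~\eqref{Trange},
$$
\sum_jR_j^2\ll x^\vep(L^2+L^4/T)\ll x^\vep L^2.
$$
Next, $T^2L^3\ll x^2$, so $N^4L/T\ll TN^2$. Thus, Lemma~\ref{fourth} yields
$$
\sum_{j:\,R_j>0}E_j^4\ll x^\vep(TN^2+T^2).
$$
By H\"older's inequality,
$$
\sum_jR_jE_j\leq\Big(\sum_jR_j\Big)^{1/2}\Big(\sum_jR_j^2\Big)^{1/4}\Big(\sum_{j:\,R_j>0}E_j^4\Big)^{1/4}\ll x^\vep L^{3/2}(TN^2+T^2)^{1/4}.
$$
Consequently,
$$
S\ll x^\vep\big(NL^{1/2}+N^{3/4}L^{3/4}T^{1/8}+N^{1/2}L^{3/4}T^{1/4}\big).
$$

We substitute $N\asymp T^2L/x$ and then use~\eqref{Trange}. The expression in~\eqref{toS} is
\begin{align*}
&\ll x^\vep\big(T^{3/2}L^{1/2}x^{-1}+T^{9/8}L^{1/2}x^{-3/4}+T^{3/4}L^{1/4}x^{-1/2}\big)\\
&\ll x^\vep\Big(\Big(\frac{xL}{y^3}\Big)^{1/2}+\Big(\frac{x^3L^4}{y^9}\Big)^{1/8}+\Big(\frac{xL}{y^3}\Big)^{1/4}\Big).
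\end{align*}
Since $\beta<(9\theta-3)/4<3\theta-1$, each term is bounded by a negative power of $x$ when $\vep$ is small.
\end{proof}

\subsection{Moduli with a large prime factor}
Sums of the next kind are familiar from the study of the greatest prime factor of the integers in an interval, see, e.g.,~\cite{Ba}.

\begin{Prop}\label{primes}
Let $\kappa<(9\theta-1)/6$. There exists $\sigma>0$ such that, whenever $P\geq y$, $GP\leq x^\kappa$ and the $a_g$ are real with $|a_g|\leq\tau(g)$, we have
$$
\sum_{g\leq G}a_g\sum_{n\sim P}\Lambda(n)r_{gn}\ll yx^{-\sigma}.
$$
\end{Prop}

\begin{proof}
Let $W:=x^{1/7}$. On the integers greater than $W$, Vaughan's identity (see~\cite[Section~13.4]{IK}) reads
$$
\Lambda=\mu_{\leq W}*\log\ -\ (\mu_{\leq W}*\Lambda_{\leq W})*1\ +\ \mu_{>W}*(\Lambda_{>W}*1),
$$
where the subscripts restrict the supports. Hence, our sum is a combination of $O(\log^3x)$ sums
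\begin{equation}\label{piece}
\sum_{\substack{g\sim G_1,\ u\sim U,\ m\sim M\\ P<um\leq2P}}a_gb_uc_m\,r_{gum},
\end{equation}
with real coefficients of size $O(x^\vep)$, where $a_g:=0$ for $g>G$. Here $UM\asymp P$ and $X:=G_1UM\ll x^\kappa$. In each sum, one of the following holds:
\begin{enumerate}
\item[(a)] $U\leq W^2$, and $c_m=1$ or $c_m=\log m$;
\item[(b)] $U,M\gg W$.
\end{enumerate}

Suppose that (a) holds and $G_1U\leq W$. Since $1/7<(9\theta-3)/4$, the required bound for~\eqref{piece} follows from Proposition~\ref{typeI} with $\ell=gu$, the divisor bound and partial summation.

In all other cases, we group the three variables into two, of sizes $A$ and $B$, with $AB=X$:
\begin{itemize}
\item if (a) holds and $U\leq W<G_1U$, we take $A=G_1U>W$ and $B=M\gg P/W\geq W$;
\item if (a) holds and $U>W$, we take $A=U>W$ and $B=G_1M\geq X/W^2$;
\item if (b) holds, we take $A=U\gg W$ and $B=G_1M\gg W$.
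\end{itemize}
We apply~\eqref{poisson} and remove the condition $P<um\leq2P$ by Lemma~\ref{sep}. For each $h\ll x^\vep X/y$, we use Lemma~\ref{bil} with $T=ht/X$. Notice that $x^{1/2}\leq T\ll x^{1+\vep}/y$, and in particular $T^{-1/8}\leq W^{-1/4}$. It follows that~\eqref{piece} is
$$
\ll1+yx^\vep\Big(\Big(\frac{xX^6}{y^9}\Big)^{1/8}+\frac X{yW^{1/4}}+\frac{X^{3/4}W^{1/2}}y\Big).
$$
The three terms in the bracket are bounded by negative powers of $x$. Indeed, $1+6\kappa<9\theta$ by assumption, and
$$
\kappa-\theta<\frac{3\theta-1}6\leq\frac{11}{312}<\frac1{28},\qquad\frac{3\kappa}4+\frac1{14}-\theta<\frac\theta8-\frac3{56}<0.\qedhere
$$
\end{proof}

\section{Smooth numbers (proof of Theorem~\ref{B})}\label{sB}
\subsection{Choice of parameters}
Consider the following functions of $\theta,\alpha,\beta,\kappa$:
\begin{align*}
I_0&:=\int_\alpha^\beta\frac{2\kappa-1+t}t\,dt=\beta-\alpha-(1-2\kappa)\log\frac\beta\alpha,\\
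I_1&:=\int_\theta^\kappa\frac{\kappa-t}t\,dt=\kappa\log\frac\kappa\theta-(\kappa-\theta),\\
I_2&:=(\kappa-\theta)\log^2\frac\beta\alpha.
\end{align*}

\begin{Lemma}\label{param}
There exist $\theta\in(2/5,21/52)$, $\beta<(9\theta-3)/4$, $\kappa<(9\theta-1)/6$ and $\alpha$ such that $I_0>2I_1+I_2$ and
\begin{equation}\label{ineq}
0<\kappa-\theta<\alpha<\beta<\theta,\qquad\alpha+2\kappa>1,\qquad2\alpha+2\theta>1,\qquad2\beta+\kappa-\theta<\theta.
\end{equation}
\end{Lemma}
\begin{proof}
Consider first the limiting values
$$
\theta=\frac{21}{52},\qquad\alpha=\frac7{52},\qquad\beta=\frac{9\theta-3}4=\frac{33}{208},\qquad\kappa=\frac{9\theta-1}6=\frac{137}{312}.
$$
They satisfy~\eqref{ineq}. Moreover, $\log\frac{33}{28}=0.1643030\ldots$ and $\log\frac{137}{126}=0.0836990\ldots$, so
\begin{align*}
I_0&=\tfrac5{208}-\tfrac{19}{156}\log\tfrac{33}{28}>0.004027,\\
I_1&=\tfrac{137}{312}\log\tfrac{137}{126}-\tfrac{11}{312}<0.001497,\\
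I_2&=\tfrac{11}{312}\log^2\tfrac{33}{28}<0.000952.
\end{align*}
Thus, $I_0-2I_1-I_2>0.00008$. By continuity, this quantity stays positive and~\eqref{ineq} remains true after a sufficiently small decrease of $\theta$, $\beta$ and $\kappa$. We choose the decrease so that the required upper bounds on these three parameters hold.
\end{proof}

Fix such parameters and let
$$
y:=x^\theta,\qquad K:=x^\kappa,\qquad\cQ:=\{q\text{ prime} : x^\alpha<q\leq x^\beta\}.
$$
We use the sieve weights from Section~\ref{ssieve}, with $\eta$ so small that
\begin{equation}\label{eta}
\beta+2\sqrt\eta<\frac{9\theta-3}4,\qquad\kappa+\sqrt\eta<\frac{9\theta-1}6,\qquad2\beta+\kappa-\theta+\sqrt\eta<\theta.
\end{equation}

\subsection{A pointwise inequality}
For $n\in\N$, let
\begin{align*}
w(n)&:=|\{(q,m,k) : n=qmk,\ q\in\cQ,\ m\leq K,\ k\leq K\}|,\\
A(n)&:=|\{m\leq K : m\mid n\text{ and }m\text{ is not }y\text{-smooth}\}|,\\
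N(n)&:=|\{q\in\cQ : q\mid n\}|,\\
J(n)&:=|\{j\leq K/y : j\mid n\}|.
\end{align*}
The next lemma separates the primes greater than $y$ from the primes in $\cQ$.

\begin{Lemma}\label{key}
If $n\leq2x$ is not $y$-smooth, then
$$
w(n)\leq2A(n)+2\binom{N(n)}2J(n).
$$
\end{Lemma}
\begin{proof}
The primes in $\cQ$ are smaller than $y$. Hence, in each triple counted by $w(n)$, one of $m,k$ is not $y$-smooth. By symmetry, $w(n)\leq2N(n)A(n)$. Since $N\leq1+\binom N2$ for each integer $N\geq0$, we obtain
$$
w(n)\leq2A(n)+2\binom{N(n)}2A(n).
$$
It remains to show that $A(n)\leq J(n)$ if $N(n)\geq2$. In this case, $n$ has exactly one prime factor $p>y$, because $2\alpha+2\theta>1$. The map $m\mapsto m/p$ then sends the divisors counted by $A(n)$ injectively to those counted by $J(n)$.
\end{proof}

\subsection{Three sums}
Define
\begin{gather*}
S_0:=\sum_n\Phi(n)\rho(n)w(n),\qquad S_1:=\sum_n\Phi(n)\rho(n)A(n),\\
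S_2:=\sum_n\Phi(n)\rho(n)\binom{N(n)}2J(n).
\end{gather*}
We will compare these sums with $\Omega:=yV^2\log x$. Recall that $\rho$ is completely multiplicative, and note that $\rho(q)=1$ for $q\in\cQ$.

\begin{Lemma}\label{S0}
We have $S_0\geq(I_0+O(\sqrt\eta))\,\Omega$.
\end{Lemma}
\begin{proof}
If $\Phi(qmk)\neq0$ and $m>2x/(qK)$, then $k\leq K$. Therefore,
$$
S_0\geq\sum_{q\in\cQ}\ \sum_{2x/(qK)<m\leq K}\ \sum_{k\geq1}\rho(m)\rho(k)\Phi(qmk).
$$
We use the vector sieve inequality of Br\"udern and Fouvry~\cite{BF}:
\begin{equation}\label{vector}
\rho(m)\rho(k)\geq\rho^-(m)\rho^+(k)+\rho^+(m)\rho^-(k)-\rho^+(m)\rho^+(k).
\end{equation}
It follows from $(\rho^+(m)-\rho(m))(\rho^+(k)-\rho(k))\geq0$, together with $\rho^-\leq\rho$ and $\rho^+\geq0$.

By~\eqref{rd}, each product on the right of~\eqref{vector} gives a sum
$$
\sum_{d_1,d_2\leq D}\lambda_{d_1}\lambda'_{d_2}\sum_{q\in\cQ}\ \sum_{2x/(d_1qK)<m\leq K/d_1}\Big(\frac y{d_1d_2qm}+r_{d_1d_2qm}\Big),
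$$
where $\lambda,\lambda'\in\{\lambda^+,\lambda^-\}$. Each number $\ell=d_1d_2q$ arises $O(x^\vep)$ times. Hence, by~\eqref{eta} and Proposition~\ref{typeI}, the remainders contribute $O(yx^{-\sigma})$ for some $\sigma>0$.

Since $\alpha+2\kappa>1$, the sum of $1/m$ equals $\log(qK^2/(2x))+O(x^{-1/3})$, uniformly in $d_1$. By~\eqref{fund} and Mertens' theorem, the main term is
$$
yV^2(1+O(\sqrt\eta))\sum_{q\in\cQ}\frac1q\log\frac{qK^2}{2x}+O(yx^{-1/4})=(I_0+O(\sqrt\eta))\,\Omega.
$$
The three sums enter with the signs $+,+,-$, and the assertion follows.
\end{proof}

\begin{Lemma}\label{S1}
We have $S_1\leq(I_1+O(\sqrt\eta))\,\Omega$.
\end{Lemma}
\begin{proof}
Each divisor counted by $A(n)$ is of the form $pj$, with $y<p\leq K$ and $j\leq K/p$. Let $P$ run over the numbers $2^iy<K$, $i\geq0$. All terms being non-negative, we have
\begin{align*}
S_1&\leq\sum_P\frac1{\log P}\sum_{n\sim P}\Lambda(n)\sum_{j\leq K/P}\rho(j)\sum_{k\geq1}\rho^+(k)\Phi(njk)\\
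&=\sum_P\frac1{\log P}\sum_{n\sim P}\Lambda(n)\sum_{j\leq K/P}\rho(j)\sum_{d\leq D}\lambda_d^+\Big(\frac y{njd}+r_{njd}\Big).
\end{align*}
In view of~\eqref{eta}, Proposition~\ref{primes} applies with $g=jd$ and $G=DK/P$. It shows that the remainders contribute $O(yx^{-\sigma})$ for some $\sigma>0$.

By the prime number theorem, $\sum_{n\sim P}\Lambda(n)/n=\log2+o(1)$. Using~\eqref{fund} and Lemma~\ref{rough}, we bound the main term by
$$
yV^2(1+O(\sqrt\eta))\sum_P\frac{\log2}{\log P}\Big(\log\frac KP+O(\sqrt\eta\log x)\Big).
$$
After division by $\log x$, the last sum is a Riemann sum for $I_1$ in the variable $t=\log P/\log x$, up to $O(\sqrt\eta)$.
\end{proof}

\begin{Lemma}\label{S2}
We have $2S_2\leq(I_2+O(\sqrt\eta))\,\Omega$.
\end{Lemma}
\begin{proof}
Since $\kappa-\theta<\alpha$, each $j\leq K/y$ is coprime to all primes in $\cQ$. Therefore,
$$
S_2\leq\sum_{\substack{q_1,q_2\in\cQ\\ q_1<q_2}}\ \sum_{j\leq K/y}\rho(j)\sum_{d\leq D}\lambda_d^+\Big(\frac y{q_1q_2jd}+r_{q_1q_2jd}\Big).
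$$
By the last condition in~\eqref{eta}, all the moduli are smaller than $y$ by a fixed power of $x$. Thus, the sum over $h$ in~\eqref{poisson} is empty and the remainders contribute $O(1)$. Moreover, $\sum_{q\in\cQ}1/q=\log(\beta/\alpha)+o(1)$. The assertion now follows from~\eqref{fund} and Lemma~\ref{rough}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
By Lemmas~\ref{key}--\ref{S2},
$$
\sum_{n\text{ is }y\text{-smooth}}\Phi(n)\rho(n)w(n)\geq S_0-2S_1-2S_2\geq\big(I_0-2I_1-I_2+O(\sqrt\eta)\big)\,\Omega.
$$
In view of Lemma~\ref{param}, we can fix $\eta>0$ so small that the right hand side is $\gg\Omega\gg y/\log x$.

If $n\leq2x$ and $\rho(n)=1$, then $n$ has at most $2/\eta$ prime factors, counted with multiplicity. Hence $w(n)\leq3^{2/\eta}$, and the terms on the left are bounded. It follows that $\gg y/\log x$ of them are non-zero. Each non-zero term corresponds to an integer in $(x,x+y]$ with all prime factors in $(x^\eta,x^\theta]$.
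\end{proof}

\section{$\sB$-free numbers (proof of Theorem~\ref{A})}\label{sA}
Let $\theta,\eta,c_1$ be as in Theorem~\ref{B}. We first pass to longer intervals.

\begin{Lemma}\label{longer}
If $X$ is large and $X^\theta\leq Y\leq X$, then $(X,X+Y]$ contains at least $c_1Y/(3\log 2X)$ integers with all prime factors in $(X^\eta,(2X)^\theta]$.
\end{Lemma}
\begin{proof}
Let $X_0:=X$ and $X_{i+1}:=X_i+X_i^\theta$. Consider the intervals $(X_i,X_{i+1}]$ contained in $(X,X+Y]$. Their total length is at least $X^\theta$, and they leave uncovered a part of length at most $2X^\theta$. So their total length is at least $Y/3$. It suffices to apply Theorem~\ref{B} to each of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $\delta:=\min(\eta/2,\,21/52-\theta)$ and $R:=x^\delta$. For $r\leq R$, we have
$$
y/r\geq(x/r)^\theta\quad\text{and}\quad(x/r)^\eta\geq R.
$$
By Lemma~\ref{longer}, the interval $(x/r,(x+y)/r]$ contains at least $c_1y/(3r\log2x)$ integers $n$ with all prime factors in $(R,(2x)^\theta]$.

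Let $\mathcal A\subset(x,x+y]$ be the set of the resulting products $rn$, with $r\leq R$ and $r\in\cf_\sB$. Each product determines $r$, which is its largest $R$-smooth divisor. Therefore, by~\eqref{logdens}, for large $x$,
$$
|\mathcal A|\geq\frac{c_1y}{3\log2x}\sum_{r\leq R,\ r\in\cf_\sB}\frac1r\geq\frac{c_1\delta}4\,d(\cf_\sB)\,y.
$$
All members of $\mathcal A$ are $(2x)^\theta$-smooth, hence $x^{21/52}$-smooth.

Suppose that $b\in\sB$ divides $rn\in\mathcal A$. Since $b\nmid r$, the numbers $b$ and $n$ have a common prime factor, and it lies in $(R,(2x)^\theta]$. In particular, $b>R$. By the first condition in~\eqref{weak}, there are only $O_\sB(x^\theta)$ such $b$. Each of them has at most $y/b+1$ multiples in $(x,x+y]$. Thus, by the second condition in~\eqref{weak},
$$
|\mathcal A\setminus\cf_\sB|\leq y\sum_{b\in\sB,\ b>R}\frac1b+O_\sB(x^\theta)=o(y).
$$
The theorem follows with $c=c_1\delta/5$.
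\end{proof}

\section{Applications}
\subsection{Fourier coefficients of newforms (proof of Corollary~\ref{serre})}\label{sserre}
We use the reduction from~\cite{BO}. Let
$$
\sB_f:=\{p : a_f(p)=0\}\cup\{p^2 : a_f(p)\neq0\}.
$$
Serre~\cite{Se} proved that, for $f$ as in the corollary and some $\delta>0$,
$$
|\{p\leq x : a_f(p)=0\}|\ll_f\frac x{(\log x)^{1+\delta}}.
$$
Hence, $\sB_f$ satisfies~\eqref{erdos}. A $\sB_f$-free number $n$ is a product of distinct primes $p$ with $a_f(p)\neq0$, so $a_f(n)\neq0$ by multiplicativity. It remains to apply Theorem~\ref{A}.\qed

\subsection{Grimm's function (proof of Corollary~\ref{grimm})}\label{sgrimm}
Let $y:=n^{21/52}$. By Theorem~\ref{A} with $\sB=\emptyset$, at least $cy$ integers in $(n,n+y]$ are $y$-smooth. If $g(n)\geq y$, then distinct primes, each at most $y$, can be assigned to these integers. This gives $\pi(y)\geq cy$, which is false for large $n$.\qed

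\begin{thebibliography}{99}
\footnotesize

\bibitem{Ba} R.~C. Baker, \emph{The greatest prime factor of the integers in an interval}, Acta Arith. 47 (1986), 193--231.

\bibitem{BH} R.~C. Baker and G.~Harman, \emph{Shifted primes without large prime factors}, Acta Arith. 83 (1998), 331--361.

\bibitem{BO} A.~Balog and K.~Ono, \emph{The Chebotarev density theorem in short intervals and some questions of Serre}, J. Number Theory 91 (2001), 356--371.

\bibitem{BG} G.~Bantle and F.~Grupp, \emph{On a problem of Erd\H{o}s and Szemer\'edi}, J. Number Theory 22 (1986), 280--288.

\bibitem{BI} E.~Bombieri and H.~Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 13 (1986), 449--472.

\bibitem{BF} J.~Br\"udern and \'E.~Fouvry, \emph{Lagrange's four squares theorem with almost prime variables}, J. Reine Angew. Math. 454 (1994), 59--96.

\bibitem{DG} S.~Das and S.~Ganguly, \emph{Gaps between nonzero Fourier coefficients of cusp forms}, Proc. Amer. Math. Soc. 142 (2014), 3747--3755.

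\bibitem{Er} P.~Erd\H{o}s, \emph{On the difference of consecutive terms of sequences defined by divisibility properties}, Acta Arith. 12 (1966), 175--182.

\bibitem{FT} M.~Filaseta and O.~Trifonov, \emph{On gaps between squarefree numbers II}, J. London Math. Soc. (2) 45 (1992), 215--221.

\bibitem{FI} \'E.~Fouvry and H.~Iwaniec, \emph{Exponential sums with monomials}, J. Number Theory 33 (1989), 311--333.

\bibitem{Fr} J.~B. Friedlander, \emph{Shifted primes without large prime factors}, in: Number Theory and Applications (Banff, 1988), Kluwer, 1989, 393--401.

\bibitem{FL} J.~B. Friedlander and J.~C. Lagarias, \emph{On the distribution in short intervals of integers having no large prime factor}, J. Number Theory 25 (1987), 249--273.

\bibitem{GK} S.~W. Graham and G.~Kolesnik, \emph{Van der Corput's Method of Exponential Sums}, Cambridge University Press, 1991.

\bibitem{Ha} R.~R. Hall, \emph{Sets of Multiples}, Cambridge University Press, 1996.

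\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, American Mathematical Society, 2004.

\bibitem{KRW} E.~Kowalski, O.~Robert and J.~Wu, \emph{Small gaps in coefficients of $L$-functions and $\mathfrak B$-free numbers in short intervals}, Rev. Mat. Iberoam. 23 (2007), 281--326.

\bibitem{LM} S.~Laishram and M.~R. Murty, \emph{Grimm's conjecture and smooth numbers}, Michigan Math. J. 61 (2012), 151--160.

\bibitem{Ma} K.~Matom\"aki, \emph{On the distribution of $\mathcal B$-free numbers and non-vanishing Fourier coefficients of cusp forms}, Glasgow Math. J. 54 (2012), 381--397.

\bibitem{RS} O.~Robert and P.~Sargos, \emph{Three-dimensional exponential sums with monomials}, J. Reine Angew. Math. 591 (2006), 1--20.

\bibitem{SW} P.~Sargos and J.~Wu, \emph{Multiple exponential sums with monomials and their applications in number theory}, Acta Math. Hungar. 87 (2000), 333--354.

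\bibitem{Se} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. IH\'ES 54 (1981), 123--201.

\bibitem{Sz} E.~Szemer\'edi, \emph{On the difference of consecutive terms of sequences defined by divisibility properties II}, Acta Arith. 23 (1973), 359--361.

\bibitem{Wu} J.~Wu, \emph{Nombres $\mathcal B$-libres dans les petits intervalles}, Acta Arith. 65 (1993), 97--116.

\bibitem{Zh} W.~Zhai, \emph{Number of $B$-free numbers in short intervals}, Chinese Sci. Bull. 45 (2000), 208--212.

\end{thebibliography}
\end{document}
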